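\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title[Divisibility of basic hypergeometric multisums]
{Divisibility of basic hypergeometric multisums is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_N(q)$ be a terminating basic hypergeometric multisum. We show that the
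supremum, over all $N\ge0$, of the orders of its poles at roots of unity can be
computed. In particular, it is decidable whether $S_N(q)$ is a Laurent
polynomial for every $N$. For a single quotient of $q$-factorials this is
Landau's criterion, whereas in a sum the poles of the terms may cancel to
unbounded order. The result gives a decision procedure for divisibility by
$q$-factorials and $q$-binomial coefficients, and for $q$-supercongruences of
Guo--Schlosser type. We also prove that the pole orders are uniformly bounded
unless they grow linearly at some root of unity. The main tool is a
transformation formula which relates multisums with base $e^{2\pi i/w}$ to
shorter multisums with base $e^{-2\pi iw}$.
\end{abstract}

\maketitle

\section{Introduction}

In 2011, Long \cite{Long} proved that, for primes $p>3$,
\begin{equation*}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^6}{k!^6}
\equiv p\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\pmod{p^4}.
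\end{equation*}
Guo and Schlosser \cite[Thm.~2.1]{GS} found the following partial $q$-analogue:
for odd $n$,
\begin{equation}\label{eq:gs1}
\sum_{k=0}^{(n-1)/2}[4k+1]\frac{(q;q^2)_k^6}{(q^2;q^2)_k^6}q^k
\equiv[n]q^{(1-n)/2}\sum_{k=0}^{(n-1)/2}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}
\pmod{[n]\Phi_n(q)^2}.
\end{equation}
Their paper contains dozens of theorems and conjectures of this kind. One of the
conjectures, later settled in \cite{GS2}, states that for odd $n>1$,
\begin{equation}\label{eq:gs2}
\sum_{k=0}^{n-1}[4k-1]\frac{(q^{-1};q^2)_k^4}{(q^2;q^2)_k^4}q^{4k}
\equiv0\pmod{[n]^4}.
\end{equation}
Another, due to Guo \cite{Guo} and proved by Ni and Pan \cite{NP}, states that
\begin{equation}\label{eq:gs3}
\sum_{k=0}^n(-1)^kq^{k^2+(r-2)k}[4k+1]
\begin{bmatrix}2k\\k\end{bmatrix}^{2r-1}(-q^{k+1};q)_{n-k}^{4r-2}
\end{equation}
is divisible by
$(1+q^n)^{2r-2}[2n+1]\left[\begin{smallmatrix}2n\\n\end{smallmatrix}\right]$
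for all positive integers $n$ and $r$.

Statements like these are proved one at a time. The usual route is to find a
suitable summation or transformation formula, often after inserting a parameter
as in the creative microscoping method of Guo and Zudilin \cite{GZ}. Nothing
guarantees that such a formula exists. For terminating \emph{identities} the
situation is quite different, since the theory of Wilf and Zeilberger \cite{WZ}
decides them all. It is natural to ask whether divisibility can be decided too.

Divisibility means that a quotient has no poles. For a single quotient of
$q$-factorials, this is governed by Landau's criterion \cite{Landau}; see
\cite{WaZ}. Adamczewski, Bell, Delaygue and Jouhet \cite{ABDJ} determined the
cyclotomic valuations of general $q$-shifted factorials and derived integrality
criteria for basic hypergeometric terms. These results concern one term, and
they do not see cancellation. For example, Gauss' evaluation
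\begin{equation*}
\frac1{(q;q^2)_N}\sum_{k=0}^{2N}(-1)^k\begin{bmatrix}2N\\k\end{bmatrix}=1
\end{equation*}
is a sum of terms which all have a pole of order $N$ at $q=1$. A recurrence for
the sum does not settle the matter either, because each step divides by a leading
coefficient with new zeros. The corresponding integrality problem for ordinary
P-recursive sequences is open; see \cite{BSY}, and \cite{Mat} for recent progress
on recurrences of order two. To our knowledge, no decision procedure was known in
the basic case, even for single sums. The aim of this paper is to give one for
all multisums.

We use the standard notation $(x;q)_m=(1-x)(1-xq)\cdots(1-xq^{m-1})$ for $m\ge0$
and $(x;q)_m=1/(xq^m;q)_{-m}$ for $m<0$. Thus $1/(q;q)_m=0$ for $m<0$. Further,
$[n]=(1-q^n)/(1-q)$, the $q$-binomial coefficient is
$\left[\begin{smallmatrix}n\\k\end{smallmatrix}\right]
=(q;q)_n/((q;q)_k(q;q)_{n-k})$, and $\Phi_n(q)$ is the $n$-th cyclotomic
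polynomial. A rational function is congruent to $0$ modulo a polynomial if that
polynomial divides its reduced numerator. We write $\e(x)=e^{2\pi ix}$.

\section{The main results}

By a \emph{multisum} we mean a sequence $S=(S_N(q))_{N\ge0}$ in $\Q(q)$ which is
given as a rational linear combination of expressions
\begin{equation}\label{eq:multi}
\sum_{k\in P_N\cap\Z^s}\xi^{L(N,k)}q^{E(N,k)}
\prod_{i=1}^h\big(\xi_iq^{A_i(N,k)};q^{d_i}\big)_{B_i(N,k)}^{\varepsilon_i}.
\end{equation}
The data are as follows.
\begin{itemize}
\item $\xi$ and the $\xi_i$ are roots of unity, the $d_i$ are positive integers,
and $\varepsilon_i=\pm1$.
\item $L$, $A_i$, $B_i$ are integer polynomials of degree at most $1$, and $E$ is
an integer-valued polynomial of degree at most $2$.
\item $P_N\subset\R^s$ is defined by finitely many inequalities $\ell(N,k)\ge0$,
where the $\ell$ are integer polynomials of degree at most $1$. It is bounded, in
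the sense that the inequalities $\ell(0,k)\ge\ell(0,0)$ force $k=0$.
\item In the range of summation $B_i\ge0$, and no denominator is identically zero.
\end{itemize}
We allow $s=0$. Sums and products of multisums are multisums. Apart from $0$ and
$\infty$, all poles of $S_N(q)$ are roots of unity. Put
\begin{equation*}
\mu(S)=\sup_{N,\,\zeta}\,\big(\text{order of the pole of $S_N(q)$ at $q=\zeta$}\big)
\in\{0,1,2,\dots,\infty\},
\end{equation*}
where $N\ge0$, $\zeta$ runs over all roots of unity, and a regular point counts
as a pole of order $0$.

\begin{theorem}\label{thm:main}
There is an algorithm which computes $\mu(S)$ for every multisum $S$. In
particular, it is decidable whether $S_N(q)$ is a Laurent polynomial for all
$N\ge0$.
\end{theorem}

This decides the assertion on \eqref{eq:gs3} for any given $r$. Positive values
of $\mu$ are also of interest. They give the exponent of the least common
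multiple $\prod_{n\le CN}\Phi_n(q)$ needed to clear denominators, a quantity which
matters in the study of $q$-zeta values \cite{KRZ}. The next result describes
when such an exponent exists.

\begin{theorem}\label{thm:dich}
For a multisum $S$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu(S)<\infty$.
\item[(ii)] Outside some finite set of roots of unity, the orders of the poles of
the $S_N(q)$ at roots of unity are uniformly bounded.
\item[(iii)] At each fixed root of unity, the order of the pole of $S_N(q)$ is
$o(N)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:super}
Let $S$ be a multisum, let $n=aN+b$ with positive integers $a,b$, and let $d$ be
a positive integer coprime to all these $n$. Suppose that the poles of the
$S_N(q)$ at roots of unity of order coprime to $d$ have bounded order. Then, for
given $e_1,e_2\ge0$, it is decidable whether
\begin{equation*}
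S_N(q)\equiv0\pmod{[n]^{e_1}\Phi_n(q)^{e_2}}\qquad\text{for all $N\ge0$}.
\end{equation*}
\end{corollary}

The hypothesis holds term by term when the $q$-shifted factorials of unbounded
length have the form $(q^c;q^d)_k$, with as many in the numerator as in the
denominator. This is the case in \eqref{eq:gs1} and \eqref{eq:gs2}, with $d=2$.

In Section~\ref{sec:standard} we embed a multisum in a finite family which is
closed under a transformation formula. The formula is proved in the Appendix. In
Section~\ref{sec:large} we use it to control poles at roots of unity whose order
is comparable to $N$. There the terms have poles of bounded order. The remaining
roots of unity, where the cancellation may be unbounded, require three more
lemmas, given in Section~\ref{sec:lemmas}. The main results are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists some open problems.

The transformation formula is inspired by the quantum modularity of Garoufalidis
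and Zagier \cite{GaZ}, and by the expectation of Garoufalidis and Wheeler
\cite{GW} that all proper $q$-hypergeometric modules are modular. It is built
from Faddeev's quantum dilogarithm \cite{Fad}. A reciprocity formula for a single
$q$-factorial at roots of unity is due to Bettin and Drappeau \cite{BD}, and
related integrals with $|q|=1$ were studied by Takeyama \cite{Tak}. Our
interpolation arguments are variants of Carlson's theorem \cite[Sec.~5.8]{Tit}.

\section{Standard sums and a transformation formula}\label{sec:standard}

Let $M$ be an even positive integer, and put $Q=\e(\tau)$ and $T=\e(\tau/M)$. We
regard a rational function $V$ of $T$ as a function of $\tau$, and write
$\pol_xV$ for the order of its pole at $\tau=x$. A fraction $j/n$ is always in
lowest terms with $n\ge1$, so that $Q$ has order $n$ at $\tau=j/n$. The letter
$C$ denotes positive constants which may change from line to line. Unless we say
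otherwise, all constants, including implied ones, can be computed from the data.

Write $k=(k_0,k_1,\dots,k_s)$. A \emph{shape} consists of a symmetric integer
matrix $A$ of size $s+1$, integer linear forms $\ell_1(k),\dots,\ell_h(k)$, signs
$\varepsilon_i$, and numbers $\theta_i\in\{0,1\}$. We require that
$\varepsilon_i=-1$ whenever $\theta_i=0$. We also require that $k=0$ be the only
real vector with $k_0=0$ and $\ell_i(k)\ge0$ for all $i$ with $\theta_i=0$.
Consider
\begin{equation}\label{eq:term}
F(k)=\e\big(\tfrac\tau2\,k^{\mathsf T}Ak+(a\tau+a')\cdot k\big)
\prod_{i=1}^h\big(\e(\alpha_i\tau+\alpha_i'+\theta_i\eta);Q\big)
_{\ell_i(k)+c_i}^{\varepsilon_i}.
\end{equation}
Here $\eta$ is a variable, $c_i\in\Z$, and
$a_\nu,a'_\nu,\alpha_i,\alpha_i'\in M^{-1}\Z$. For a given bound $K$ we impose
\begin{equation*}
|a_\nu|,|c_i|\le K,\qquad 0\le a'_\nu,\alpha_i'<1,\qquad 0<\alpha_i\le1,
\end{equation*}
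and $(\alpha_i,\alpha_i')=(1,0)$ if $\theta_i=0$.

For $k_0=N\in\Z$, the sum of $F(k)$ over $k_1,\dots,k_s\in\Z$ is finite. It has a
pole of order at most $h$ at $\eta=0$. We call its coefficients of
$(2\pi i\eta)^{-m}$, $0\le m\le h$, \emph{standard sums}.

Fix finitely many shapes, as well as $M$ and $K$. There are finitely many
standard sums, and Galois conjugation of the coefficients permutes them. Hence
their span over $\Q(\e(1/M))$ has a spanning set consisting of sequences in
$\Q(T)$. We collect these in a column vector $J_N$. By a \emph{row} we mean a row
vector $v$ of the same length with entries in $\Q[T^{\pm1},z^{\pm1}]$, and we
abbreviate
\begin{equation*}
vJ_N=v(T,Q^N)\,J_N.
\end{equation*}

\begin{lemma}\label{lem:reduce}
Given a multisum $S$, one can find $d$, $M$ and finitely many shapes with the
following property. If $K$ is large and $q=\e(\tau/d)$, then each sequence
$S_{2dN+b}$, $0\le b<2d$, has the form $vJ_N$.
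\end{lemma}

\begin{proof}
Let $d$ be a common multiple of the $d_i$, and split $N$ and the summation
indices into residue classes modulo $2d$. The power of $q$ and the root of unity
in \eqref{eq:multi} then take the form in \eqref{eq:term}, up to a constant
multiple of a power of $T$. Each $q$-shifted factorial becomes a product of
factorials
\begin{equation*}
(xQ^{A'};Q)_{B'}=\frac{(x;Q)_{A'+B'}}{(x;Q)_{A'}},
\end{equation*}
where $A',B'$ are integer polynomials of degree at most $1$ and
$x=\e(\alpha\tau+\alpha')$ with $0<\alpha\le1$. Replace $x$ by $x\e(\eta)$, and
replace each constraint $\ell\ge0$ by the factor $(Q\e(\eta);Q)_\ell/(Q;Q)_\ell$.
The resulting term vanishes outside the range of summation. Inside the range it
is regular at $\eta=0$, where it equals the original term. This gives $v$ with
cyclotomic coefficients, and we average over its Galois conjugates.
\end{proof}

Call a sequence $V_N$ \emph{$q$-holonomic} if, for large $N$, it satisfies a
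nonzero linear recurrence whose coefficients are polynomials in $T$ and $Q^N$.
This class is effectively closed under linear combinations, under multiplication
by rational functions of $T$ and $Q^N$, and under restriction to arithmetic
progressions; see \cite{GL}. The following lemma holds once $J_N$ has been
multiplied by a suitable positive integer, which we assume done.

\begin{lemma}\label{lem:shape}
Let $v$ be a row with integer coefficients, and $V_N=vJ_N$.
\begin{enumerate}
\item[(a)] $V_N\in\Z((T))$, and $V_N$ is a sum of at most $(|N|+2)^C$ terms. Each
term is the product of a constant from a fixed finite set, a power $T^e$ with
$|e|\le C(|N|+1)^2$, and at most $C$ nonzero \emph{runs}
$(\xi T^{e'};Q)_m^{\pm1}$, where $\xi^M=1$, $m\ge0$ and $|e'|,m\le C(|N|+1)$.
\item[(b)] $\pol_{j/n}V_N\le C(|N|+1)/n$.
\item[(c)] $V_N$ is $q$-holonomic, and a recurrence can be computed.
\end{enumerate}
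\end{lemma}

\begin{proof}
In \eqref{eq:term}, separate the factors $(1-\e(\eta))^{\pm1}$. What remains is a
product of runs. A derivative in $\eta$ multiplies it by a sum of $O(|N|+1)$
terms $\pm\xi T^e/(1-\xi T^e)$, and only boundedly many derivatives are needed.
This gives (a). A nonzero factor $1-\xi T^e$ can vanish at $j/n$ only if $e$ is a
nonzero multiple of $n$, which gives (b).

The term \eqref{eq:term} is proper $q$-hypergeometric, with finite support for
each $N$. Creative telescoping \cite{WZ,Riese} yields a nonzero recurrence for
its sum, with coefficients polynomial in $T$, $Q^N$ and $\e(\eta)$. Remove any
common power of $\e(\eta)-1$ and put $\eta=0$. The resulting nonzero operator
maps each Laurent coefficient in $\eta$ to a combination of shifts of the
preceding ones. Now (c) follows by induction.
\end{proof}

Here is the transformation formula. Let
\begin{equation*}
\Omega=\{(y,w)\in\C^2:\ |w|\ge w_0,\ |\arg w|\le4\pi/5,\ |y|\le3|w|\}.
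\end{equation*}

\begin{theorem}\label{thm:trans}
If $K$ is sufficiently large, then there are constants $w_0\ge1$ and $C$, and a
matrix $W(y,w)$ holomorphic on $\Omega$, such that $\|W(y,w)\|\le e^{C|w|}$ and
\begin{equation}\label{eq:trans}
J_N(1/w)=W(N-Lw,w)\,J_L(-w).
\end{equation}
Here $N,L\in\Z$, and \eqref{eq:trans} is an identity of meromorphic functions
near every real $w>w_0$ with $|N-Lw|<3w$.
\end{theorem}

From now on we fix such a $K$. For a row $v$ put
\begin{equation*}
v^\sharp(y,w)=v\big(\e(1/(Mw)),\e(y/w)\big)W(y,w),\qquad
v^\flat(y,w)=v\big(\e(-w/M),\e(y)\big).
\end{equation*}
Then $\|v^\sharp\|\ll e^{C|w|}$ on $\Omega$. For $y=N-Lw$ we have
\begin{equation}\label{eq:sharp}
v^\sharp(y,w)J_L(-w)=(vJ_N)(1/w),\qquad v^\flat(y,w)J_L(-w)=(vJ_L)(-w).
\end{equation}

\section{Poles at roots of unity of large order}\label{sec:large}

Let $\mathfrak a(x)$ be the largest partial quotient of the fractional part of
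$x\in\Q$, with $\mathfrak a(x)=1$ for $x\in\Z$. For $0<j<n$ we have
$\mathfrak a(-n/j)\le\mathfrak a(j/n)+1$. Moreover,
$\mathfrak a(j/n)\le\sum_{0<i<n}(i\|ij/n\|)^{-1}$, where $\|x\|$ is the distance
from $x$ to $\Z$. Summing over $j$ coprime to $n$, we get
\begin{equation}\label{eq:cf}
\sum_{0<j<n}\mathfrak a(j/n)\ll n\log^2n.
\end{equation}

\begin{lemma}\label{lem:carlson}
For each fraction $j/n$ let $H(j/n)$ be a computable column vector of fixed
length, with entries in $\Z[\e(1/(Mn))]$. Suppose that:
\begin{enumerate}
\item[(i)] $H$ has period $M$, and for $c$ coprime to $Mn$ the automorphism
$\e(1/(Mn))\mapsto\e(c/(Mn))$ takes $H(j/n)$ to $H(cj/n)$;
\item[(ii)] $\log^+\|H(j/n)\|\le C\,\mathfrak a(j/n)\log^22n$;
\item[(iii)] $H(1/w)=W_1(w)H(-w)$ for rational $w\ge w_0$, where $W_1$ is
holomorphic and $\|W_1(w)\|\le e^{C_0|w|}$ for $|w|\ge w_0$, $|\arg w|\le3\pi/4$.
\end{enumerate}
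Then, for a row vector $v$ over $\Q[T^{\pm1}]$, it is decidable whether
$v(\e(x/M))H(x)=0$ for all $x\in\Q$.
\end{lemma}

\begin{proof}
Take an integer $D\ge M(C_0+1)$ such that $v$ involves only powers $T^i$ with
$|i|\le D$. Let $\mathcal R(m)$ be the space of all rational row vectors with
this degree bound which annihilate $H$ at all fractions of denominator at most
$m$. These spaces are computable and decrease with $m$. We show how to compute
$m'>m$ such that
\begin{equation}\label{eq:step}
n>m'\ \text{ and }\ \mathcal R(n-1)=\mathcal R(m)
\quad\Longrightarrow\quad\mathcal R(n)=\mathcal R(m).
\end{equation}
This suffices. Indeed, iterating $m\mapsto m'$ we reach an $m$ with
$\mathcal R(m')=\mathcal R(m)$, and then $\mathcal R(n)=\mathcal R(m)$ for all
$n\ge m$.

Assume $\mathcal R(n-1)=\mathcal R(m)$, and now let $v$ belong to a fixed basis
of $\mathcal R(m)$ with integer coefficients. Constants below may depend on $m$.
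Put $u(w)=v(\e(1/(Mw)))W_1(w)$ and $\widehat H(x)=(\e(ix/M)H(x))_{|i|\le D}$.
Among the vectors $\widehat H(-w)$ with $w$ of denominator at most $m$, choose a
basis $\widehat H(-w_1),\dots,\widehat H(-w_\rho)$ of their span. By (i), the
annihilator of this span is $\mathcal R(m)\otimes\C$, and similarly with $n-1$ in
place of $m$.

Let $w_*=n/j$ lie in $I=[2w_0+2,4w_0+4]$. For large $n$ we have $m<j<n$, and so
\begin{equation*}
\widehat H(-w_*)=\sum_{i=1}^\rho\lambda_i\widehat H(-w_i),\qquad
|\lambda_i|\ll\|H(-w_*)\|.
\end{equation*}
Define
\begin{equation*}
g(w)=\Big(1-\e\Big(\frac{w-w_*}M\Big)\Big)u(w)
\bigg(\frac{H(-w_*)}{1-\e(\frac{w-w_*}M)}
-\sum_{i=1}^\rho\frac{\lambda_iH(-w_i)}{1-\e(\frac{w-w_i}M)}\bigg).
\end{equation*}
By (iii), $g(w_*)=v(\e(j/(Mn)))H(j/n)$. At a point $w\equiv w_i\pmod M$ with
$w_0\le w<n/m$, the residue of $g$ is a multiple of $u(w)H(-w)$. This vanishes,
because $1/w$ has denominator less than $n$.

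Choose $r_1\in[w_0,w_0+1]$ and $r_2\in[n/m-2,n/m-1]$ at distance $\gg1$ from all
the sets $w_i+M\Z$. Then $g$ is holomorphic in the region $r_1\le|w|\le r_2$,
$|\arg w|\le3\pi/4$. Expand the last bracket in the definition of $g$ in powers
of $\e(w/M)$ or of $\e(-w/M)$. The powers up to $D$ cancel, by the choice of the
$\lambda_i$. Hence, on the boundary of the region,
\begin{equation*}
|g(w)|\ll\|H(-w_*)\|\exp\big(C_0|w|-2\pi D|\Im w|/M\big).
\end{equation*}
Our choice of $D$ ensures that
\begin{equation*}
C_0|w|-2\pi D|\Im w|/M-2(C_0+1)\Re w\le-|w|\qquad(|\arg w|\le3\pi/4).
\end{equation*}
Consider $g(w)\exp\big(r_2^{1/3}w^{2/3}-2(C_0+1)w\big)$. On the two rays we have
$\Re w^{2/3}=0$, so this function is $O(\|H(-w_*)\|)$ on the rays and on the
outer arc. On the inner arc the bound has an extra factor
$\exp(r_2^{1/3}r_1^{2/3})$. Since $w_*\ge2r_1$, the maximum principle gives a
constant $c>0$ with
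\begin{equation}\label{eq:small}
\big|v(\e(j/(Mn)))H(j/n)\big|\ll\|H(-n/j)\|\exp(-cn^{1/3})\qquad(n/j\in I).
\end{equation}

Now take any fraction $j_0/n$, and put $g_0=\gcd(j_0,M)$. The number
$v(\e(j_0/(Mn)))H(j_0/n)$ is an algebraic integer. Its conjugates are the
corresponding values at $j=g_0i$, where $i$ runs over the reduced residues modulo
$Mn/g_0$. For large $n$, the number of these $j$ with $n/j\in I$ is
$\gg n/\log n$. By \eqref{eq:small}, (ii) and \eqref{eq:cf}, the product of all
these values has modulus at most
\begin{equation*}
\exp\big(Cn\log^4n-C^{-1}n^{4/3}/\log n\big).
\end{equation*}
The product is a rational integer, so it vanishes once $n$ exceeds a computable
$m'$. This proves \eqref{eq:step}.
\end{proof}

By (i), the lemma also applies to row vectors with cyclotomic coefficients: one
tests their rational components.

\begin{proposition}\label{prop:ray}
Let $V_N=vJ_N$. Let $B\ge0$, $c$ and $n_0$ be integers, let $\beta\ge0$ be
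rational, and let $\mathcal C$ be a set of fractions $j/n$ defined by congruence
conditions on $j$ and $n$. Then it is decidable whether
\begin{equation*}
\pol_{j/n}V_{\lfloor\beta n\rfloor+c}\le B\qquad
\text{for all $j/n\in\mathcal C$ with $n\ge n_0$}.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $v$ has integer coefficients. Append $V_{N+c}$ to $J_N$ as a
new entry. By \eqref{eq:sharp}, formula \eqref{eq:trans} remains valid for
$|y|\le2|w|$, with a larger $w_0$. Replace $M$ by a multiple, and $T$ by the
corresponding root, so that $M\beta\in\Z$ and $\mathcal C$ is defined modulo $M$.

Let $J^{(m)}(j/n)$ be the coefficient of $(2\pi i(\tau-j/n))^{-m}$ in
$J_{\lfloor\beta n\rfloor}$. By Lemma~\ref{lem:shape}(b), it vanishes for $m$
greater than a constant $m_0$. Let $H(j/n)$ consist of the vectors
\begin{equation}\label{eq:H}
C_1n^e\,\e(ij/M)\,\mathbf 1_{n\equiv i'\ (\mathrm{mod}\ M)}\,J^{(m)}(j/n),
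\end{equation}
where $0\le i,i'<M$, $1\le m\le m_0$ and $e_0\le e\le e_0+m$. We check the
hypotheses of Lemma~\ref{lem:carlson}, for suitable positive integers $C_1$ and
$e_0$. Condition (i) holds because $J_N$ has entries in $\Q(T)$.

Consider a run in Lemma~\ref{lem:shape}(a). It has length $O(n)$. Boundedly many
of its factors $1-\xi T^e$ vanish at $j/n$, and for these $e/n$ is a bounded
nonzero integer. The nonvanishing factors among any $n$ consecutive ones have
product $n$ or $1-\xi'$, where $\xi'\ne1$ is an $M$-th root of unity. In both
cases the product divides $Mn$. Only boundedly many derivatives enter
$J^{(m)}(j/n)$, so a suitable factor $C_1n^{e_0}$ clears all denominators.

Any $O(n)$ consecutive points of a progression with step $j/n$ have unnormalized
discrepancy $O(\mathfrak a(j/n)\log2n)$ modulo $1$; see
\cite[Ch.~2, Sec.~3]{KN}. The function $\log\max(|1-\e(x)|,1/(Mn))$ has mean
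$O(1/n)$ and variation $O(\log2n)$. By Koksma's inequality
\cite[Ch.~2, Thm.~5.1]{KN}, the logarithm of the modulus of the product of the
nonvanishing factors of a run is $O(\mathfrak a(j/n)\log^22n)$. The vanishing
factors, the derivatives and the number of terms contribute a factor at most
$(2n)^C$. This gives (ii).

For (iii), expand \eqref{eq:trans} at $w_*=n/j$, with $N=\lfloor\beta n\rfloor$
and $L=\lfloor\beta j\rfloor$. We have
\begin{equation*}
N-Lw=\{\beta j\}w_*-\{\beta n\}-L(w-w_*).
\end{equation*}
Fix the classes of $j$ and $n$ modulo $M$. Then $J^{(m)}(j/n)$ is a combination
of the $J^{(m')}(-n/j)$ with $m'\ge m$. The coefficient of $J^{(m')}(-n/j)$ is a
polynomial in $j$ of degree at most $m'-m$, whose coefficients are holomorphic
functions of $w_*$. They are bounded by $e^{C|w_*|}$ in the smaller sector, by
Cauchy's estimates. Since $n^e=j^ew_*^e$, the family \eqref{eq:H} satisfies
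(iii).

Finally, the indicator of $\mathcal C$ is a linear combination of the functions
$\e(ij/M)\mathbf 1_{n\equiv i'}$. Multiplication by
$\prod_{0<i<n_0}(T^{Mi}-1)$ removes exactly the fractions with $n<n_0$. So the
assertion to be decided amounts to finitely many instances of
Lemma~\ref{lem:carlson}, one for each $m$ with $B<m\le m_0$.
\end{proof}

\begin{corollary}\label{cor:window}
Let $V_N=vJ_N$, and let $B,\beta_0\ge0$ be integers. There is a finite test with
the following two properties. It succeeds if $\mu(V)\le B$. If it succeeds, then
\begin{equation}\label{eq:window}
\pol_{j/n}V_N\le B\qquad\text{whenever $0\le N\le\beta_0n$}.
\end{equation}
\end{corollary}

\begin{proof}
Take a recurrence $p(T,Q^N)V_N=\sum_{i=1}^Rp_i(T,Q^N)V_{N-i}$ with $p\ne0$, valid
for $N\ge N_1$, where $N_1\ge R$. For a given $j/n$, let $N\ge0$ be minimal with
$\pol_{j/n}V_N>B$. Then either $N<N_1$, or $(T,Q^N)$ at $\tau=j/n$ is a torsion
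point of the curve $p(T,z)=0$.

By the theorem of Ihara, Serre and Tate, in the effective form of \cite{BS},
these torsion points lie on a computable finite union of subgroups
$z^aT^{a'}=1$, with $a\ge0$ and $(a,a')\ne(0,0)$. Hence $n\mid aMN+a'$. If $a=0$,
then $n$ is bounded. If $a>0$, $n>|a'|$ and $N\le\beta_0n$, then
$N=\lfloor\beta n\rfloor+c$, where $\beta\in(aM)^{-1}\Z\cap[0,\beta_0]$ and
$|c|\le|a'|+1$.

The test applies Proposition~\ref{prop:ray} to these finitely many pairs
$(\beta,c)$, with $n_0$ chosen so that $N\ge0$. Pairs with $\beta=0$ and $c<0$
are omitted. It also checks directly the finitely many $V_N$ left over.
\end{proof}

\section{Three lemmas}\label{sec:lemmas}

The first lemma says that a pole which appears late must go on growing.

\begin{lemma}\label{lem:record}
Let $X_t\in\C((\epsilon))$ satisfy $\sum_{i=0}^Ra_i(t,\epsilon)X_{t+i}=0$ for
integers $t\ge t_1-R$, where the $a_i\in\C[t][[\epsilon]]$ are not all zero.
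Suppose that the lowest coefficient of each nonzero $a_i$ has no integer zero
$\ge t_1-R$. Call $t\ge t_1$ a \emph{record} if $\ord X_t<\ord X_{t-i}$ for
$1\le i\le R$. If $t$ is a record, then for each $k\ge1$ there is a $t'$ with
\begin{equation*}
t<t'\le t+Rk\qquad\text{and}\qquad\ord X_{t'}\le\ord X_t-k.
\end{equation*}
\end{lemma}

\begin{proof}
Let $i_0$ be the largest index for which $\ord a_{i_0}$ is minimal, and use the
recurrence at $t-i_0$. The terms with $i<i_0$ have larger order than
$a_{i_0}X_t$. So some term with $i>i_0$ has order at most that of $a_{i_0}X_t$.
As $\ord a_i>\ord a_{i_0}$, we get $\ord X_{t+i-i_0}<\ord X_t$. The first $t'>t$
with $\ord X_{t'}<\ord X_t$ therefore satisfies $t'\le t+R$. It is again a
record, and we iterate.
\end{proof}

The lemma applies to the expansion of a $q$-holonomic sequence at $\tau=j/n$,
along any residue class of $N$ modulo $n$. Both $R$ and $t_1$ are computable, but
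they depend on $j/n$.

The second lemma shows that such growth cannot be confined to finitely many roots
of unity.

\begin{lemma}\label{lem:cheb}
Let $V_N=vJ_N$, and let $B$ and $n_1$ be given. There is a constant $C$ with the
following property. If $N\ge2$ and $\pol_{j/n}V_N\le B$ for all $j/n$ with
$n\ge n_1$, then $\pol_xV_N\le CN/\log N$ for all $x\in\Q$.
\end{lemma}

\begin{proof}
We may assume that $v$ has integer coefficients. By Lemma~\ref{lem:shape} we can
write, in lowest terms,
\begin{equation*}
V_N=\frac{P(T)}{\prod_{d\le CN}\Phi_d(T)^{m_d}},\qquad P\in\Z[T^{\pm1}],\quad m_d\le CN.
\end{equation*}
By hypothesis, $m_d\le B$ for $d\ge Mn_1$. Let $d<Mn_1$ with $m=m_d>0$, let
$\zeta$ be a primitive $d$-th root of unity, and put
$\lambda=\lim_{T\to\zeta}(T-\zeta)^mV_N$.

The number $P(\zeta)$ is a nonzero algebraic integer. For $d'>d$, the number
$\Phi_{d'}(\zeta)$ is a unit unless $d'/d$ is a power of a prime $p$, in which
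case it divides $p$. Chebyshev's estimate $\sum_{p^k\le x}\log p\ll x$ shows that
the norm of $\lambda$ has modulus at least $e^{-CN}$. Replacing $\zeta$ by a
conjugate, we may assume that $|\lambda|\ge e^{-CN}$.

Now estimate the terms in Lemma~\ref{lem:shape}(a) on the circle $|T-\zeta|=c/N$,
for a small constant $c>0$. The power of $T$ and the numerator are at most
$e^{CN}$. A factor $1-\xi T^e$ of the denominator is $\gg1$ if it does not vanish
at $\zeta$, and is $\gg|e|/N$ if it does. It has no other zero inside the circle.
Within a run, the exponents of the $k\le CN$ vanishing factors are distinct and
nonzero. So the product of these factors is at least $k!/(CN)^k\ge e^{-CN}$.
Hence $|V_N|\le e^{CN}$ on the circle, and Cauchy's estimate gives
$|\lambda|\le N^{-m}e^{CN}$. Therefore $m\log N\le CN$.
\end{proof}

The third lemma converts \eqref{eq:window} into an exact identity for $W$. Fix
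$B\ge0$. Let $\mathcal P_D(m)$ be the space of rows $v$ such that all exponents
of $T$ and $z$ lie in $[-D,D]$, and $\pol_x(vJ_L)\le B$ for all $x\in\Q$ and
$0\le L\le m$. This is a computable space of finite dimension.

\begin{lemma}\label{lem:span}
Let $v_1,\dots,v_\rho$ be rows which are linearly independent over $\Q(T,z)$. One
can compute $D$ with the following property. Suppose that, for some $m\ge0$,
\begin{enumerate}
\item[(a)] $\mathcal P_D(m)$ lies in the $\Q(T,z)$-span of $v_1,\dots,v_\rho$;
\item[(b)] each $v_iJ_N$ satisfies \eqref{eq:window} with $\beta_0=m+2$.
\end{enumerate}
Then, for each $i$, the vectors $v_i^\sharp,v_1^\flat,\dots,v_\rho^\flat$ are
linearly dependent at every point of $\Omega$.
\end{lemma}

\begin{proof}
Put $u=v_i^\sharp$. Let $\kappa$ be a large number, to be chosen below, and let
$D\ge M\kappa$. In this proof the implied constants may depend on $\kappa$ and
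$m$, and need not be computed.

Call a smooth row-valued function $g(y,w)$ on an open subset of $\R^2$
\emph{admissible} if
\begin{equation*}
g(N-Lw,w)J_L(-w)=O(|w-w_*|^{-B})\qquad(w\to w_*)
\end{equation*}
for all $N\in\Z$, $0\le L\le m$, and $w_*$ with $(N-Lw_*,w_*)$ in the domain.
Admissibility is preserved by sums, by multiplication by smooth scalar functions,
and by translations in $\Gamma=\Z\times M\Z$. For $\Gamma$-periodic functions it
consists of finitely many linear conditions on derivatives at finitely many
points. For a complex row $v$ with exponents in $[-D,D]$, the function $v^\flat$
is admissible exactly when $v\in\mathcal P_D(m)\otimes\C$. By (b) and
\eqref{eq:sharp}, $u$ is admissible in the region $0<y<2w$, $w>w_0$.

Let $\frac34\le\sigma\le\frac54$, let $Y$ be large, and put
$P_0=(10\sigma Y,10Y)$. Let $\chi$ be a smooth function which equals $1$ on the
square $P_0+[-Y,Y]^2$ and vanishes outside $P_0+[-2Y,2Y]^2$, with derivatives
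bounded uniformly in $Y$. Then
\begin{equation*}
g(P)=\chi(P)\exp\big(-\kappa|P-P_0|^2/Y\big)\,u(P)
\end{equation*}
is admissible on $\R^2$. We claim that there is a computable $C_1$, independent
of $\kappa$, such that the Fourier transform of $g$ satisfies, for every $k$,
\begin{equation}\label{eq:fourier}
\|\widehat g(\omega)\|\ll_k\mathcal E\,(1+|\omega|)^{-k}\qquad
\text{if }\max(|\omega_1|,|\omega_2|)\ge\kappa,
\end{equation}
where $\mathcal E=e^{(C_1-\kappa)Y}$. Outside the smaller square the Gaussian is
at most $e^{-\kappa Y}$. Inside it, $g$ is holomorphic. Choose a coordinate $x$
of $P-P_0$ whose frequency satisfies $\pm\omega_\nu\ge\kappa$, and move its path
to $x=Y(t\mp i(1-|t|))$, $-1\le t\le1$. On this path
\begin{equation*}
\big|e^{-\kappa x^2/Y}\e(-\omega_\nu x)\big|
\le\exp\big(-\kappa Y(2|t|-1)-2\kappa Y(1-|t|)\big)=e^{-\kappa Y}.
\end{equation*}
The path stays well inside $\Omega$, where $u$ and its derivatives are
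$O(e^{CY})$. The same estimates apply to every derivative of $g$, and
\eqref{eq:fourier} follows.

For $\vartheta\in[0,1)\times[0,1/M)$ form the Zak transform
\begin{equation*}
g_\vartheta(P)=\sum_{\gamma\in\Gamma}g(P+\gamma)\,\e(-\vartheta\cdot(P+\gamma))
=\frac1M\sum_{\omega\in\Z\times M^{-1}\Z}\widehat g(\vartheta+\omega)\,\e(\omega\cdot P).
\end{equation*}
It is periodic and admissible. By \eqref{eq:fourier}, the terms with
$|\omega_1|>D$ or $|\omega_2|>D/M$ contribute $O(\mathcal E)$ to $g_\vartheta$
and to each of its derivatives. The remaining trigonometric polynomial therefore
satisfies the admissibility conditions up to $O(\mathcal E)$. These conditions
form a fixed linear system on a space of finite dimension. So $g_\vartheta$ lies
within $O(\mathcal E)$ of some $v^\flat$ with $v\in\mathcal P_D(m)\otimes\C$. By
(a),
\begin{equation*}
(g_\vartheta\wedge v_1^\flat\wedge\dots\wedge v_\rho^\flat)(P_0)=O(\mathcal E).
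\end{equation*}
The mean of $\e(\vartheta\cdot P_0)g_\vartheta(P_0)$ over $\vartheta$ is
$g(P_0)=u(P_0)$. Hence any coordinate $\Psi(w)$ of
$(u\wedge v_1^\flat\wedge\dots\wedge v_\rho^\flat)(\sigma w,w)$ satisfies
\begin{equation*}
\Psi(w)\ll e^{-\kappa'w}\quad(w\to+\infty),\qquad\text{where }\kappa'=(\kappa-C_1)/10.
\end{equation*}

We also have $\Psi(w)\ll e^{C_2|w|}$ for $|\arg w|\le3\pi/4$, with a computable
$C_2>0$ independent of $\kappa$. Choose $\kappa$ so that $\kappa'\ge2C_2$. The
Phragm\'en--Lindel\"of principle in the two sectors $0\le\pm\arg w\le3\pi/4$
gives
\begin{equation*}
\Psi(w)\ll\exp\big(-\kappa'\Re w-(\kappa'-\sqrt2\,C_2)|\Im w|\big).
\end{equation*}
Thus $\Psi$ decays exponentially in a closed half-plane, and so it is identically
zero \cite[Sec.~5.8]{Tit}. This holds for all $\sigma$ in an interval, and the
lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dich} and Corollary
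\ref{cor:super}}\label{sec:proofs}

By Lemma~\ref{lem:reduce}, it suffices to treat sequences $V_N=vJ_N$, where $v$
has integer coefficients. The root of unity $\e(j/(Mn))$ is conjugate to
$\e(\gcd(j,M)/(Mn))$. So we need only consider poles at fractions $j/n$ with $j$
a positive divisor of $M$.

We shall use the following construction twice. Let $j\mid M$, $w_*=n/j>w_0$ and
$N\ge0$. Put $L=\lfloor N/w_*\rfloor$ and $y_*=N-Lw_*$. Consider all pairs of
integers $(N',L')$ with
\begin{equation}\label{eq:pairs}
N'-L'w_*=y_*,\qquad L'\ge0.
\end{equation}
Here $L'$ runs through the class of $L$ modulo $j$, and $0\le N'<(L'+1)n$. The
functions $T=\e(-w/M)$ and $z=\e(y)$ are local coordinates at $(y_*,w_*)$. In
these coordinates the line $y=N'-L'w$ is the curve $z=T^{ML'}$. The values
$(T_*,z_*)$ of the coordinates at $(y_*,w_*)$ lie in a finite set which does not
depend on $n$ or $N$.

\begin{proposition}\label{prop:decide}
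For a row $v$ and an integer $B\ge0$, it is decidable whether $\mu(vJ)\le B$.
\end{proposition}

\begin{proof}
We may assume $v\ne0$. If the inequality is false, a search through $N$ reveals
this. In parallel we search for a \emph{certificate}. It consists of an integer
$m\ge0$ and rows $v_1=v,v_2,\dots,v_\rho$ with integer coefficients, linearly
independent over $\Q(T,z)$, such that:
\begin{enumerate}
\item[(1)] condition (a) of Lemma~\ref{lem:span} holds;
\item[(2)] each $V_{i,N}=v_iJ_N$ passes the test of Corollary~\ref{cor:window}
with $\beta_0=\max(m+2,L_1+1)$;
\item[(3)] $\pol_xV_{i,N}\le B$ for all $i$, all $x\in\Q$ and $0\le N\le N_0$.
\end{enumerate}
The numbers $L_1$ and $N_0$ will be computed below from $v_1,\dots,v_\rho$ and
$B$. All three conditions can be checked in finite time.

If $\mu(vJ)\le B$, then a certificate exists. Indeed, extend $v$ to a maximal
independent family among the rows $v'$ with $\mu(v'J)\le B$. Then (2) and (3)
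hold. The spaces $\mathcal P_D(m)$ stabilize as $m$ grows, and their limit
consists of such rows $v'$. So (1) holds for large $m$.

Conversely, suppose that we have a certificate. Assume that some $V_{i,N}$ has a
pole of order greater than $B$ at a root of unity, and let $N_*>N_0$ be the least
such $N$. We derive a contradiction in two steps.

\emph{Step 1: roots of unity of large order.} Let $\delta(T,z)$ be a nonzero
maximal minor of the matrix with rows $v_1,\dots,v_\rho$. Fix $i$. By
Lemma~\ref{lem:span} and Cramer's rule,
\begin{equation*}
\delta^\flat v_i^\sharp=\sum_{\nu=1}^\rho c_\nu v_\nu^\flat,
\end{equation*}
with $c_\nu$ holomorphic on $\Omega$. For the pairs \eqref{eq:pairs}, formula
\eqref{eq:sharp} gives, in the local coordinates $(T,z)$,
\begin{equation}\label{eq:descent}
\delta(T,T^{ML'})\,V_{i,N'}(1/w)=\sum_{\nu=1}^\rho c_\nu(T,T^{ML'})\,V_{\nu,L'}(-w).
\end{equation}
Let $b$ be the multiplicity of $\delta$ at $(T_*,z_*)$. Then $\delta(T,T^{ML'})$
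vanishes at $T_*$ to order exactly $b$ for all $L'$ in the class beyond a
computable $L_0$. Let $\bar c_\nu$ be the Taylor polynomial of $c_\nu$ at
$(T_*,z_*)$ of degree less than $b$, and put
\begin{equation*}
X_{L'}=\frac1{\delta(T,T^{ML'})}\sum_{\nu=1}^\rho\bar c_\nu(T,T^{ML'})\,V_{\nu,L'}.
\end{equation*}
For $L_0\le L'<N_*$, the $V_{\nu,L'}$ have poles of order at most $B$. This has
two consequences in that range. First, $X_{L'}$ has a pole of order at most $B+b$
at $T_*$. Second, by \eqref{eq:descent}, this order is at most $B$ if and only if
$\pol_{j/n}V_{i,N'}\le B$.

The coefficients of $\bar c_\nu$ depend on $n$ and $N$. However, every sequence
$X$ which arises is a complex linear combination of a fixed finite set of
$q$-holonomic sequences. For each of the finitely many points $(T_*,z_*)$, these
satisfy one computable recurrence along the relevant class modulo $j$. By
Lemma~\ref{lem:record} there are thus computable numbers $L_1\ge L_0$ and $L_2$,
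independent of $n$ and $N$, with the following property. If the first index
$\ge L_0$ at which $X$ has a pole of order greater than $B$ is some $L'>L_1$,
then $X$ has a pole of order greater than $B+b$ at an index at most $L'+L_2$.

Take $N_0>L_1+2L_2$. By (2) we have $\pol_{j/n}V_{i,N'}\le B$ for $L'\le L_1$. It
follows that the same holds for all $L'<N_*-L_2$. Put $n_1=M(w_0+4)$. If
$n\ge n_1$ and $N\le2N_*$, then $L\le N_*/2<N_*-L_2$. We have proved that
\begin{equation}\label{eq:clean}
\pol_{j/n}V_{i,N}\le B\qquad\text{for all $i$, all $n\ge n_1$ and $0\le N\le2N_*$}.
\end{equation}

\emph{Step 2: the remaining roots of unity.} By \eqref{eq:clean}, the pole of
order greater than $B$ of some $V_{i,N_*}$ lies at a fraction $j/n$ with $n<n_1$.
Modulo $M$ there are finitely many such fractions. If $N_0$ exceeds a computable
bound, then $N_*$ is a record in its class modulo $n$. By Lemma~\ref{lem:record}
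there is an $N$ with $N_*\le N\le2N_*$ and $\pol_{j/n}V_{i,N}\ge N_*/C$. On the
other hand, \eqref{eq:clean} and Lemma~\ref{lem:cheb} give
$\pol_{j/n}V_{i,N}\le CN_*/\log N_*$. These bounds contradict each other once
$N_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:cheb}. Assume
(iii). If the pole orders were unbounded at some fraction, then some residue
class would contain a record, and Lemma~\ref{lem:record} would contradict (iii).
So they are bounded at each fraction, and it remains to make the bound uniform.

For each of the finitely many points $(T_*,z_*)$, let $\mathcal O$ be the ring of
convergent power series at that point. Consider the row vectors $u$ over
$\mathcal O$ for which the orders of the poles of $u(T,T^{ML'})J_{L'}$ at $T_*$
are bounded, as $L'\ge0$ ranges over the solutions of $T_*^{ML'}=z_*$. They form
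an $\mathcal O$-module. It is finitely generated, since $\mathcal O$ is
Noetherian. Hence one bound serves for all its elements.

By \eqref{eq:sharp} and \eqref{eq:pairs}, the germ of $v^\sharp$ at $(y_*,w_*)$
belongs to this module. So $\pol_{j/n}V_N$ is uniformly bounded for $j\mid M$ and
$n/j>w_0$. Only finitely many fractions remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:decide} with $B=0,1,2,\dots$ in turn. In parallel,
search through all fractions $j/n$ and all classes of $N$ modulo $n$ for a
record. If $\mu(V)<\infty$, then the first process stops at $B=\mu(V)$, and by
Lemma~\ref{lem:record} no record exists. If $\mu(V)=\infty$, then by
Theorem~\ref{thm:dich} the pole orders are unbounded at some fraction. The second
process then finds a record.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
For a large integer $C$ put
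\begin{equation*}
D_N=\prod_{p\mid d}\bigg(\frac{(q^p;q^p)_{C(N+1)}}{(q;q)_{C(N+1)}}\bigg)^{C},
\end{equation*}
where $p$ runs over primes. This polynomial does not vanish at roots of unity of
order coprime to $d$. At a root of unity of any other order $e$, it vanishes to
order at least $C\lfloor C(N+1)/e\rfloor$. By Lemma~\ref{lem:shape}(b) and the
hypothesis, $B=\mu(DS)$ is finite, and Theorem~\ref{thm:main} computes it. The
congruence modulo $[n]^{e_1}$ holds for all $N$ if and only if the multisum
$D_NS_N/[n]^{e_1+B}$ has $\mu\le B$. This is decidable.

The case $n=1$, if it occurs, is checked directly. It remains to decide whether
$S_N/(1-q^n)^{e_1+e_2}$ is regular at the primitive $n$-th roots of unity for
$n>1$. Apply Lemma~\ref{lem:reduce}, with $q=\e(\tau/d')$, say. At $\tau=j/n'$
the order of $q$ is $d'n'/\gcd(j,d')$. On suitable residue classes of $(j,n')$,
the condition that this order equal $n$ is either impossible or expresses the
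index as $\lfloor\beta n'\rfloor+c$. So Proposition~\ref{prop:ray} applies, with
$B=0$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

The algorithm is far from practical. Its certificates are found by exhaustive
search, and the bounds in Lemma~\ref{lem:carlson} come from iteration. It shows
that every true statement of the kinds considered has a proof by finite
computation, but it does not replace short proofs from known transformations. It
also treats one multisum at a time. Families with a variable base or a variable
number of factors, and sums with additional indeterminates, are not covered.

\begin{problem}
Find a small explicit bound $N_0$ such that a multisum which is a Laurent
polynomial for $N\le N_0$ is a Laurent polynomial for all $N$.
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:main} hold for multisums with several free integer
variables? Does it hold for arbitrary $q$-holonomic sequences?
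\end{problem}

The analogous question for ordinary hypergeometric sums is not settled here.
Lemma~\ref{lem:carlson} relies on the Galois conjugates of a root of unity, and
we know of no substitute for them modulo a prime.

\appendix

\section{Proof of the transformation formula}

Let $|w|\ge1$ and $|\arg w|\le4\pi/5$. Put $b=\sqrt w$, so that
$\Re b\ge0.3|b|$, and write $Q=\e(1/w)$ and $\widetilde Q=\e(-w)$. For
$x=(y+1)/b$ in the strip $0<\Re x<\Re(b+1/b)$, define
\begin{equation*}
I_\pm(y)=\int_{\R\pm i/|b|}\frac{e^{xt}}{(e^{t/b}-1)(e^{bt}-1)}\,\frac{dt}t,
\qquad f(y)=\exp\big(I_+(0)-I_+(y)\big).
\end{equation*}
Up to normalization, $f$ is Faddeev's quantum dilogarithm \cite{Fad}. It is
holomorphic in $y$ and $w$, and the residue theorem gives
\begin{equation}\label{eq:fe}
f(0)=1,\qquad f(y)=(1-\e(y/w))f(y-1),\qquad f(y+w)=(1-\e(y))f(y).
\end{equation}
These relations continue $f$ meromorphically to all $y$.

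\begin{lemma}\label{lem:f}
Fix $0<\delta\le0.1$ and $C_0>0$. If $\delta/|b|\le\Re x\le C_0|b|$, then $f$ is
holomorphic at $y$ and $|f(y)|\le e^{C(|w|+|y|)}$. The same holds for $1/f$ if
$-C_0|b|\le\Re x\le\Re(b+1/b)-\delta/|b|$.
\end{lemma}

\begin{proof}
The strip $\delta/|b|\le\Re x\le\Re(b+1/b)-\delta/|b|$ has width at least
$\Re b$. By the last relation in \eqref{eq:fe}, it suffices to show that
$\log|f(y)|=O(|w|+|y|)$ in this strip. For $t=r\pm i/|b|$ we have
\begin{equation*}
|e^{bt}-1|\gg\max(1,e^{r\Re b}),\qquad
|e^{t/b}-1|\gg\min(1,|t/b|)\max(1,e^{r\Re(1/b)}).
\end{equation*}
Choose the sign so that $\pm\Im x\ge0$. The integrand is then
\begin{equation*}
\ll\frac{|t|+|b|}{|t|^2}\,e^{-\delta|r|/|b|}\ll\frac{|b|}{|t|^2},
\end{equation*}
and so $I_\pm(y)\ll|w|$. The residue at $t=0$ gives
\begin{equation*}
I_-(y)-I_+(y)=\pi i\big(x-\tfrac12(b+1/b)\big)^2-\tfrac{\pi i}{12}(w+1/w).
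\end{equation*}
Its real part is $O(|w|+|y|)$, since $\Re x=O(|b|)$. These bounds apply to $y=0$
as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Fix a term \eqref{eq:term}, with $\tau=1/w$ and $|w|\ge K$. Put
$\widetilde\eta=w\eta$, and let $|\widetilde\eta|\le\delta=0.1/M$. It is essential
that the constants in Steps 1 and 2 depend only on the shape and on $M$, and not
on $K$.

\emph{Step 1: transforming one term.} Put
$\xi_i=\alpha_i+\alpha_i'w+\theta_i\widetilde\eta$. By \eqref{eq:fe}, for integers
$m$ and $m'$,
\begin{equation*}
(\e(\xi_i/w);Q)_m=\frac{f(\xi_i-1+m)}{f(\xi_i-1)}
=(\e(\xi_i)\widetilde Q;\widetilde Q)_{m'}\,\frac{f(\xi_i-1+m-m'w)}{f(\xi_i-1)}.
\end{equation*}
Let $\lambda$ be a large integer, and let $\lambda'$ be an integer bounding the
absolute values of the coefficients of the $\ell_i$. For $l\in\Z^{s+1}$,
$y\in\C^{s+1}$ and $p\ge0$, put
\begin{align*}
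G_p(l)&=\e\big(-\tfrac w2\,l^{\mathsf T}Al+(a'w+a)\cdot l\big)
\prod_{i=1}^h(\e(\xi_i)\widetilde Q;\widetilde Q)
_{\ell_i(l)-\varepsilon_i(\lambda+p\lambda')}^{\varepsilon_i},\\
U(y)&=\e\Big(\frac{y^{\mathsf T}Ay}{2w}+\Big(\frac aw+a'\Big)\cdot y\Big)
\prod_{i=1}^h\bigg(\frac{f(\xi_i-1+c_i+\ell_i(y)+\varepsilon_i\lambda w)}
{f(\xi_i-1)}\bigg)^{\varepsilon_i}.
\end{align*}
Since $k^{\mathsf T}Al\in\Z$, we obtain
\begin{equation}\label{eq:local}
F(k)=U(k-lw)\,G_0(l).
\end{equation}
Each $G_p$ is a term of the same shape as $F$, with $(\tau,\eta)$ replaced by
$(-w,\widetilde\eta)$. Its parameters are $-a'$ and $a$ in place of $a$ and $a'$,
and $1-\alpha_i'$ and $\alpha_i$ in place of $\alpha_i$ and $\alpha_i'$, the
second of each pair being reduced modulo $1$.

We take $k_0=N$ and $l_0=L$, and treat $y_0=N-Lw$ as a complex parameter with
$|y_0|\le3|w|$. Write $|y|=|y_1|+\dots+|y_s|$, and let $\mathcal T_p$ be the tube
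\begin{equation*}
|\Re(y_\nu/b)|<(s+3-p)|b|\qquad(1\le\nu\le s).
\end{equation*}
Since $|a_\nu|,|c_i|\le|w|$, Lemma~\ref{lem:f} lets us fix $\lambda$,
independently of $K$, so that $U$ is holomorphic on $\mathcal T_0$ and
$|U|\le e^{C(|w|+|y|)}$ there.

\emph{Step 2: successive divisions.} Introduce variables $Z_1,\dots,Z_s$, which
stand for $\widetilde Q^{l_1},\dots,\widetilde Q^{l_s}$, and replace
$\widetilde Q^{L}$ by $\e(y_0)$. Let $\mathbf 1_\nu$ be the $\nu$-th unit vector.
There are Laurent polynomials $r_p$ and $r_{p,\nu}$ in $Z$ such that
\begin{equation*}
G_p(l)=r_p(\widetilde Q^l)\,G_{p+1}(l),\qquad
G_p(l+\mathbf 1_\nu)=r_{p,\nu}(\widetilde Q^l)\,G_{p+1}(l).
\end{equation*}
Their degrees are bounded, and their coefficients are at most $e^{C|w|}$.

Let $\mathcal A_p$ be the ring of Laurent polynomials in $Z$ whose coefficients
are holomorphic on $\mathcal T_p$ and in the parameters $y_0,w,\widetilde\eta$.
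Define $\nabla_\nu\colon\mathcal A_p\to\mathcal A_{p+1}$ by
\begin{equation*}
\nabla_\nu H=r_p(Z)H(y,Z)
-r_{p,\nu}(Z)H(y-w\mathbf 1_\nu,\,Z_1,\dots,\widetilde QZ_\nu,\dots,Z_s).
\end{equation*}
These operators commute with each other, and with multiplication by
$E_\nu=\e(y_\nu)/Z_\nu$. So $\mathrm d=\sum_\nu\nabla_\nu\,dy_\nu\wedge{}$
satisfies $\mathrm d^2=0$. Let $\mathcal I_p$ be the ideal generated by the
$E_\nu-1$ with $\nu>p$. For $H\in\mathcal A_p$, let $\|H\|$ be the sum of the
moduli of its coefficients.

We construct $p$-forms $\omega_p$ over $\mathcal A_p$, involving only
$Z_1,\dots,Z_p$, such that $\mathrm d\omega_p\equiv0\pmod{\mathcal I_p}$ and
\begin{equation}\label{eq:growth}
\|\omega_p\|\le\exp\big(C_\Lambda|w|+C_p|y|-\Lambda(|y_1|+\dots+|y_p|)\big).
\end{equation}
Here $\Lambda$ is a positive integer, and $C_p$ does not depend on it. Take
$\omega_0=U$. The last relation in \eqref{eq:fe} shows that $\nabla_\nu U$
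vanishes when $Z_i=\e(y_i)$ for all $i$, as required.

To produce decay, let $\phi(x)=\int_{-\infty}^xe^{-\pi t^2}dt$ and
\begin{equation*}
\Delta_\nu=\phi\Big(\frac{y_\nu}{ib}\Big)E_\nu^\Lambda
+\phi\Big(-\frac{y_\nu}{ib}\Big)E_\nu^{-\Lambda}.
\end{equation*}
Then $\Delta_\nu\equiv1\pmod{E_\nu-1}$. On $\mathcal T_0$ write
$y_\nu=ib(t+it')$, so that $t'=O(|b|)$ and $\Im y_\nu=t\Re b+O(|w|)$. We have
$|\phi(t+it')|\le e^{\pi t'^2}\phi(t)$, and $\phi(t)\le e^{-\pi t^2}$ for
$t\le0$. Since $2\pi\Re b>|b|$, it follows that
$\|\Delta_\nu\|\le\exp(C_\Lambda|w|-\Lambda|y_\nu|)$.

Given $\omega_p$ with $p<s$, we have
$\mathrm d(\Delta_{p+1}\omega_p)\equiv0\pmod{\mathcal I_p}$. Substitute
$Z_\nu=\e(y_\nu)$ for $\nu>p+1$ in $\mathrm d(\Delta_{p+1}\omega_p)$. The result
is divisible by $E_{p+1}-1$, and we let $\omega_{p+1}$ be the quotient. Thus
\begin{equation}\label{eq:zigzag}
\mathrm d(\Delta_{p+1}\omega_p)\equiv(E_{p+1}-1)\,\omega_{p+1}\pmod{\mathcal I_{p+1}}.
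\end{equation}
Apply $\mathrm d$. As $E_{p+1}-1$ is not a zero divisor modulo
$\mathcal I_{p+1}$, we get $\mathrm d\omega_{p+1}\equiv0\pmod{\mathcal I_{p+1}}$.

The substitution affects only $r_p$ and $r_{p,\nu}$. It therefore costs a factor
$e^{C|y|}$ with $C$ independent of $\Lambda$. Exact division of a polynomial in
$Z$ by $Z-Y$ multiplies $\|\cdot\|$ by at most the degree, for any $Y\in\C$. To
see this, divide from the top if $|Y|\le1$, and from the bottom otherwise. Hence
\eqref{eq:growth} holds for $p+1$.

We now fix $\Lambda>1+\max_pC_p$. The exponents of $Z$ in $\omega_s$ are then
bounded independently of $K$.

\emph{Step 3: summation.} Let $w$ be real and irrational, and let
$\widetilde\eta$ be generic. Let $H_p$ be the coefficient of
$dy_1\wedge\dots\wedge dy_p$ in $\omega_p$, and put
\begin{equation*}
\Sigma_p=\sum_{l_1,\dots,l_s}G_p(l)\sum_{y_{p+1},\dots,y_s}
\int_{\Re y_1=\dots=\Re y_p=1/2}H_p(y,\widetilde Q^l)\,dy_1\cdots dy_p.
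\end{equation*}
The inner sum is over the points $y_\nu\in\Z-l_\nu w$ with
$\frac12-w<y_\nu<\frac12$. At these points $E_\nu=1$. All sums are finite, and
the integrals converge by \eqref{eq:growth}. By \eqref{eq:local},
$\Sigma_0=\sum_kF(k)$.

Insert \eqref{eq:zigzag} in $\Sigma_{p+1}$. The integrand becomes a signed sum,
over $\nu\le p+1$, of terms $\nabla_\nu H/(E_{p+1}-1)$, where $H$ is a
coefficient of $\Delta_{p+1}\omega_p$. Shift $l_\nu$ by one in the second half of
$\nabla_\nu H$. This replaces $G_{p+1}(l)\nabla_\nu H$ by $G_p(l)H$, and the line
$\Re y_\nu=\frac12$ by the boundary of the strip $\frac12-w<\Re y_\nu<\frac12$.
For $\nu\le p$ the integrand is holomorphic in this strip, so the contribution is
zero. For $\nu=p+1$ it has simple poles at the points of $\Z-l_{p+1}w$. There
$\Delta_{p+1}=1$, and $1/(E_{p+1}-1)$ has residue $1/(2\pi i)$. Hence
$\Sigma_{p+1}=(-1)^p\Sigma_p$.

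Writing $H_s=\sum_mh_m(y)Z^m$, we conclude that
\begin{equation}\label{eq:final}
\sum_{k_1,\dots,k_s}F(k)=\pm\sum_m\bigg(\int_{(1/2+ib\R)^s}h_m(y)\,dy\bigg)
\sum_{l_1,\dots,l_s}G_s(l)\,\widetilde Q^{m_1l_1+\dots+m_sl_s}.
\end{equation}
By \eqref{eq:growth}, the integrals are holomorphic in $(y_0,w)\in\Omega$ and in
$\widetilde\eta$, and are bounded by $e^{C|w|}$. The last sums have summands of
the form \eqref{eq:term} at $\tau=-w$, and their parameters $a_\nu$ and $c_i$ are
bounded independently of $K$. So they belong to our family once $K$ exceeds that
bound.

Finally, compare the coefficients of $\eta^0,\eta^{-1},\dots,\eta^{-h}$ in
\eqref{eq:final}. As the integrals are holomorphic in $\widetilde\eta=w\eta$,
only standard sums occur on the right. Their coefficients are bounded by
$e^{C|w|}$, by Cauchy's estimates. This proves \eqref{eq:trans} for irrational
$w$, and hence as an identity of meromorphic functions.
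\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDJ} B. Adamczewski, J.P. Bell, \'E. Delaygue, and F. Jouhet,
Cyclotomic valuation of $q$-Pochhammer symbols and $q$-integrality of basic
hypergeometric series, arXiv:2209.11075.

\bibitem{BD} S. Bettin and S. Drappeau,
Modularity and value distribution of quantum invariants of hyperbolic knots,
{\em Math. Ann.} \textbf{382} (2022), 1631--1679.

\bibitem{BS} F. Beukers and C.J. Smyth,
Cyclotomic points on curves, in: {\em Number Theory for the Millennium, I},
A K Peters, Natick, MA, 2002, 67--85.

\bibitem{BSY} A. Bostan, A. Straub, and S. Yurkevich,
On the representability of sequences as constant terms, arXiv:2212.10116.

\bibitem{Fad} L.D. Faddeev,
Discrete Heisenberg--Weyl group and modular group,
{\em Lett. Math. Phys.} \textbf{34} (1995), 249--254.

\bibitem{GL} S. Garoufalidis and T.T.Q. L\^e,
A survey of $q$-holonomic functions,
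{\em Enseign. Math.} \textbf{62} (2016), 501--525.

\bibitem{GW} S. Garoufalidis and C. Wheeler,
Modular $q$-holonomic modules, arXiv:2203.17029.

\bibitem{GaZ} S. Garoufalidis and D. Zagier,
Knots, perturbative series and quantum modularity,
{\em SIGMA} \textbf{20} (2024), 055.

\bibitem{Guo} V.J.W. Guo,
A $q$-analogue of a Ramanujan-type supercongruence involving central binomial
coefficients, {\em J. Math. Anal. Appl.} \textbf{458} (2018), 590--600.

\bibitem{GS2} V.J.W. Guo and M.J. Schlosser,
Proof of a basic hypergeometric supercongruence modulo the fifth power of a
cyclotomic polynomial, {\em J. Difference Equ. Appl.} \textbf{25} (2019), 921--929.

\bibitem{GS} V.J.W. Guo and M.J. Schlosser,
Some $q$-supercongruences from transformation formulas for basic hypergeometric
series, {\em Constr. Approx.} \textbf{53} (2021), 155--200.

\bibitem{GZ} V.J.W. Guo and W. Zudilin,
A $q$-microscope for supercongruences,
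{\em Adv. Math.} \textbf{346} (2019), 329--358.

\bibitem{KRZ} C. Krattenthaler, T. Rivoal, and W. Zudilin,
S\'eries hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la fonction
z\^eta et s\'eries d'Eisenstein,
{\em J. Inst. Math. Jussieu} \textbf{5} (2006), 53--79.

\bibitem{KN} L. Kuipers and H. Niederreiter,
{\em Uniform Distribution of Sequences}, Wiley, New York, 1974.

\bibitem{Landau} E. Landau,
Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre,
{\em Nouv. Ann. Math.} (3) \textbf{19} (1900), 344--362.

\bibitem{Long} L. Long,
Hypergeometric evaluation identities and supercongruences,
{\em Pacific J. Math.} \textbf{249} (2011), 405--418.

\bibitem{Mat} A. Matveeva,
On the integrality of some P-recursive sequences, arXiv:2511.02121.

\bibitem{NP} H.-X. Ni and H. Pan,
Divisibility of some binomial sums,
{\em Acta Arith.} \textbf{194} (2020), 367--382.

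\bibitem{Riese} A. Riese,
qMultiSum---a package for proving $q$-hypergeometric multiple summation
identities, {\em J. Symbolic Comput.} \textbf{35} (2003), 349--376.

\bibitem{Tak} Y. Takeyama,
The $q$-twisted cohomology and the $q$-hypergeometric function at $|q|=1$,
arXiv:math/0005071.

\bibitem{Tit} E.C. Titchmarsh,
{\em The Theory of Functions}, second edition, Oxford University Press, 1939.

\bibitem{WaZ} S.O. Warnaar and W. Zudilin,
A $q$-rious positivity, {\em Aequationes Math.} \textbf{81} (2011), 177--183.

\bibitem{WZ} H.S. Wilf and D. Zeilberger,
An algorithmic proof theory for hypergeometric (ordinary and ``$q$'')
multisum/integral identities, {\em Invent. Math.} \textbf{108} (1992), 575--633.

\end{thebibliography}
\end{document}
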